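\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\pn}{\mathfrak{p}_{\rm nat}}
\newcommand{\qn}{\mathfrak{q}_{\rm nat}}
\newcommand{\bn}{\mathfrak{b}_{\rm nat}}
\newcommand{\lnat}{\mathfrak{l}_{\rm nat}}
\newcommand{\un}{\mathfrak{u}_{\rm nat}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
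\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Irreducibility of generalized imaginary Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, at every non-zero level, induction from the Levi factor of a natural parabolic subalgebra of an affine Kac-Moody algebra preserves the lattice of submodules of an arbitrary module. This gives the irreducibility conjectured by Futorny, K\v{r}i\v{z}ka and Somberg for their free field realizations. For untwisted algebras we also decide, at all levels, when a smooth irreducible module of the parabolic subalgebra itself induces irreducibly. The conjecture turns out to fail if the nilradical is allowed to act non-trivially.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

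Imaginary Verma modules for an affine Kac-Moody algebra $\hg$ go back to H.\,Jakobsen and V.\,Kac \cite{JK}, and V.\,Futorny \cite{F} showed that they are irreducible precisely when the level is non-zero. More generally, a parabolic subalgebra $\mf p=\mf l\oplus\mf u$ of the underlying simple Lie algebra determines a \emph{natural} parabolic subalgebra $\pn=\lnat\oplus\un$ of $\hg$, and a $\pn$-module $V$ induces to a \emph{generalized imaginary Verma module} $\M_{\mf p}(V)$. V.\,Futorny, L.\,K\v{r}i\v{z}ka and P.\,Somberg \cite{FKS} realized these modules by free fields. Using \cite{FK}, they obtained irreducibility at non-zero level for a class of weight tensor $\lnat$-modules, and they conjectured it for all irreducible inducing modules.

Later work enlarged this class. M.\,Guerrini, I.\,Kashuba, O.\,Morales, A.\,de Oliveira and F.\,Santos \cite{GKMOS} treated all irreducible weight modules when $\mf p$ is a Borel subalgebra. For general $\mf p$ they treated all irreducible weight \emph{tensor} modules, which are products of a module over the part of the Levi factor generated by real roots and a module over the complementary Heisenberg algebra. Whittaker and mixed tensor modules were considered in \cite{C}, \cite{CF} and \cite{FT}. In all these results the level is non-zero, $\un$ acts by zero, and $V$ has a prescribed form.

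Our aim is to remove the assumptions on the form of $V$, and to find out what happens without the other two. When $\un$ acts by zero we prove the conjecture in full, for twisted and untwisted algebras, and over Laurent polynomials as well as Laurent series. No weight, tensor or continuity hypothesis is needed, and we obtain all submodules of $\M_{\mf p}(V)$ even if $V$ is reducible. In \cite{FKS} the nilradical is also allowed to act non-trivially on $V$, and the conjecture in the introduction there is worded for $\pn$-modules. In this wider sense it is false for every untwisted $\hg$ and every non-zero level. For smooth irreducible $V$ we find the exact obstruction: $\M_{\mf p}(V)$ is reducible if and only if $V$ embeds into a smooth module over a larger natural parabolic subalgebra. This resembles the criterion for mod $p$ representations of $p$-adic groups in \cite{AHHV}. We give no criterion for non-smooth modules on which $\un$ acts non-trivially.

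The paper is organized as follows. Section \ref{sec1} fixes the notation. In Section \ref{sec2} we reduce the search for singular vectors, at any level, to the first layer of the induced module. For weight modules this strategy was used in \cite{BBFK}, \cite{FK} and \cite{GKMOS}. In Section \ref{sec3} we exclude singular vectors from the first layer at non-zero level. In place of the elimination inside a Heisenberg algebra used in \cite{GKMOS}, we use an extremal argument that ranges over all modules at once. Section \ref{sec4} deals with smooth $\pn$-modules. It borrows the description of layers by symmetric functions, with the squared Vandermonde determinant, from B.\,Wilson \cite{W}, and the separation of a smooth action from an evaluation action from H.\,Li \cite{L}. Section \ref{sec5} works out the case of the Borel subalgebra on a family of examples, and completely for smooth modules when $\g=\mf{sl}(2,\C)$.

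The main results are Theorem \ref{thm:nonzero}, on induction from $\lnat$, and Theorem \ref{thm:smooth}, on induction from smooth $\pn$-modules.

Unadorned tensor products are over $\C$, and irreducibility is meant algebraically. If $x$ is an operator on one factor of a tensor power, then $x^{(i)}$ denotes its action on the $i$-th factor.

\section{Natural parabolic subalgebras and induced modules}
\label{sec1}

Let $\g$ be a complex simple Lie algebra with Borel subalgebra $\mf b=\mf h\oplus\mf n$, simple roots $\Pi$, Chevalley generators $e_\alpha,h_\alpha,f_\alpha$ and normalized invariant form $(\cdot\,,\cdot)$. A proper subset $\Sigma\subset\Pi$ defines a grading $\g=\bigoplus_i\g_i$, in which $e_\alpha$ has degree $0$ for $\alpha\in\Sigma$ and degree $1$ otherwise. Put
\[
\mf l=\g_0,\qquad \mf u=\bigoplus_{i>0}\g_i,\qquad \bar{\mf u}=\bigoplus_{i<0}\g_i,\qquad \mf p=\mf l\oplus\mf u.
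\]
Recall that $\g_j=[\g_1,\g_{j-1}]$ for $j\geq2$.

Let $R$ be either $\C[t^{\pm1}]$ or $\C(\!(t)\!)$, and let $R_n\subset R$ consist of the elements of order at least $n$ at $t=0$. Let $\sigma$ be a diagram automorphism of $\g$ of order $r$ which preserves $\Sigma$, acting on $R$ by $t\mapsto e^{2\pi\sqrt{-1}/r}t$. We set
\[
s=t^r,\qquad A=R^\sigma,\qquad L=(\g\otimes R)^\sigma,\qquad L_i=(\g_i\otimes R)^\sigma .
\]
Each $L_i$ is a free $A$-module of finite rank and spans $\g_i\otimes R$ over $R$. The $R$-bilinear extensions of the bracket and the form of $\g$ are written $[\cdot\,,\cdot]_0$ and $(\cdot\,,\cdot)$. On $L$ the form takes values in $A$. The affine algebra is $\hg=L\oplus\C c$, with $c$ central and
\begin{equation}\label{eq:bracket}
[x,y]=[x,y]_0+\Res_{t=0}(\dot x,y)\,dt\cdot c ,
\end{equation}
where the dot stands for $d/dt$. For $R=\C[t^{\pm1}]$ this gives the derived algebras of all affine Kac-Moody algebras. The setting of \cite{FKS} is $r=1$ and $R=\C(\!(t)\!)$. We put
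\[
\lnat=L_0\oplus\C c,\qquad \un=\bigoplus_{i>0}L_i,\qquad \pn=\lnat\oplus\un .
\]

\begin{definition}
A module has \emph{level} $k\in\C$ if $c$ acts on it by $k$. For a $\pn$-module $V$ of level $k$ we write $\M_{\mf p}(V)=U(\hg)\otimes_{U(\pn)}V$. An $\lnat$-module is regarded as a $\pn$-module with $\un V=0$. A vector killed by $\un$ is called \emph{singular}.
\end{definition}

If $V$ is an $\lnat$-module, then $\M_{\mf p}(V)=\bigoplus_{n\geq0}\M_{\mf p}(V)_{-n}$ is graded, with $V$ in degree $0$ and the \emph{first layer} $L_{-1}\otimes V$ in degree $-1$. Hence every non-zero submodule contains a non-zero singular vector. An element $x\in L_1$ acts on the first layer by
\[
\partial_x\colon L_{-1}\otimes V\to V,\qquad \partial_x(y\otimes v)=[x,y]v .
\]

We shall use the following remark without comment. If $C$ is a commutative $\C$-algebra and a domain, then so are $A\otimes C\subset R\otimes C\subset C(\!(t)\!)$. If $Q$ is a torsion-free $C$-module, then $L_i\otimes Q$ is torsion-free over $A\otimes C$, as one sees by embedding $Q$ into a vector space over $\Frac C$.

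\section{Singular vectors at an arbitrary level}
\label{sec2}

\begin{theorem}\label{thm:layer}
Let $V$ be an $\lnat$-module of any level. The following conditions are equivalent:
\begin{enumerate}
\item[1)] all singular vectors of $\M_{\mf p}(V)$ lie in $V$;
\item[2)] the maps $\partial_x$, $x\in L_1$, have no common kernel in $L_{-1}\otimes V$.
\end{enumerate}
The module $\M_{\mf p}(V)$ is irreducible if and only if $V$ is irreducible and 2) holds.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{lem:separation}
Let $X$ be a torsion-free $A$-module, $W$ a vector space and $G_1,\dots,G_d\in X^{\otimes d}\otimes W$. If the map $a\mapsto\sum_ia^{(i)}G_i$ on $A$ has finite rank, then all $G_i$ vanish.
\end{lemma}

\begin{proof}
Put $s_i=s^{(i)}$. The equations $\sum_is_i^{\,j}p(s_i)G_i=0$ for $0\leq j<d$ impose finitely many linear conditions on $p\in\C[s]$, so they have a solution $p\neq0$. Cramer's rule gives $\prod_{i<j}(s_j-s_i)\,p(s_l)G_l=0$ for every $l$. Since $X$ is a directed union of free $\C[s]$-modules, $X^{\otimes d}\otimes W$ is torsion-free over $\C[s_1,\dots,s_d]$. Hence $G_l=0$.
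\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Clearly 1) implies 2). Assume 2). Let $F_d$ be the Poincar\'e--Birkhoff--Witt filtration of $\M_{\mf p}(V)$. As $\pn$-modules, $F_d/F_{d-1}\simeq S^d(X)\otimes V$ with $X=\hg/\pn$, and we view $S^d(X)$ as the space of symmetric tensors. Suppose that $w\in F_d$ is singular, with $d\geq1$ and symbol $w_d\neq0$.

For $x\in\un$ and $a\in A$, the equation $(ax)w=0$ gives $\sum_ia^{(i)}x^{(i)}w_d=0$. By Lemma \ref{lem:separation}, $x^{(i)}w_d=0$ for all $i$. The $\un$-invariants of $X$ are $L_{-1}$. Indeed, an element of $L_{-j}$, $j\geq2$, which commutes with $L_1$ is orthogonal to $[\g_1,\g_{j-1}]=\g_j$, and so is zero. Thus $w_d\in S^d(L_{-1})\otimes V$, and we can write
\[
w=\sum_\nu y_{\nu1}\cdots y_{\nu d}\,v_\nu+w',\qquad y_{\nu i}\in L_{-1},\quad v_\nu\in V,\quad w'\in F_{d-1}.
\]
Choose finite-dimensional subspaces $Y\subset L_{-1}$ and $W\subset V$ such that $Y$ contains all $y_{\nu i}$, and $W$ contains all $v_\nu$ and the vectors of $V$ occurring in $w'$.

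Fix $x\in L_1$. For $a\in A$, $y_i\in L_{-1}$ and $v\in V$ we have
\[
(ax)\,y_1\cdots y_dv=\sum_iy_1\cdots\widehat{y_i}\cdots y_d\,[ax,y_i]v+\sum_{i<j}y_1\cdots\widehat{y_i}\cdots\big(a[[x,y_i],y_j]\big)\cdots y_dv,
\]
where in the second sum the bracket replaces $y_j$. So the class of $(ax)w=0$ in $F_{d-1}/F_{d-2}$ is $\Phi(a)+\Psi(a)$, where $\Phi(a)\in Y^{\otimes(d-1)}\otimes V$ comes from the first sum, and $\Psi(a)$ comes from the second sum and from $w'$. The latter has the form
\[
\Psi(a)=\sum_{j=1}^{d-1}a^{(j)}G_j,\qquad G_j\in X^{\otimes(d-1)}\otimes W,
\]
with $G_j$ independent of $a$. Therefore $\Psi(a)=-\Phi(a)$ lies in the finite-dimensional space $Y^{\otimes(d-1)}\otimes W$. Lemma \ref{lem:separation} gives $\Psi=0$, and so $\Phi=0$. But $\Phi(1)$ is a non-zero multiple of $(\id^{\otimes(d-1)}\otimes\,\partial_x)w_d$. As $x$ was arbitrary, 2) forces $w_d=0$, a contradiction.

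If 1) holds, every non-zero submodule meets $V$, so irreducibility passes from $V$ to $\M_{\mf p}(V)$. Conversely, a non-zero proper submodule of $V$ induces to a non-zero proper submodule, and a singular vector in the first layer generates a submodule concentrated in negative degrees.
\end{proof}

\section{Induction from the Levi factor at non-zero level}
\label{sec3}

\begin{theorem}\label{thm:nonzero}
Let $V$ be an arbitrary $\lnat$-module of level $k\neq0$.
\begin{enumerate}
\item[1)] The singular vectors of $\M_{\mf p}(V)$ are exactly the elements of $V$.
\item[2)] The map $V'\mapsto\M_{\mf p}(V')$ is an isomorphism from the lattice of submodules of $V$ onto the lattice of submodules of $\M_{\mf p}(V)$. In particular, $\M_{\mf p}(V)$ is irreducible if and only if $V$ is.
\item[3)] The functor $\M_{\mf p}$ is fully faithful on $\lnat$-modules of level $k$.
\end{enumerate}
\end{theorem}

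We have to verify condition 2) of Theorem \ref{thm:layer}. Starting from one solution of the equations $\partial_x\xi=0$, we shall produce, in a different module, a tensor which solves a weakened form of them in each of a large number of factors. Commuting the equations for two factors then gives a contradiction.

\subsection{Solutions up to finite rank}

Fix $k\neq0$ and put $E=L_{-1}$. Let $\F\supset\C$ be a field. By a \emph{module over} $\F$ we mean an $\F$-vector space $V$ with an $\F$-linear action of $\lnat$ of level $k$. Then $E\otimes V$ carries commuting actions of $\lnat$ and $A\otimes\F$. We define
\begin{align*}
\cS^0(V)&=\{\xi\in E\otimes V;\ \text{the vectors }\partial_x\xi,\ x\in L_1,\text{ span a finite-dimensional $\F$-space}\},\\
\cS(V)&=\{\xi\in E\otimes V;\ p\,\xi\in\cS^0(V)\text{ for some }0\neq p\in A\otimes\F\}.
\end{align*}

\begin{lemma}\label{lem:stable}
Both $\cS^0(V)$ and $\cS(V)$ are stable under $A\otimes\F$ and $\lnat$, and $(E\otimes V)/\cS(V)$ is torsion-free over $A\otimes\F$.
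\end{lemma}

\begin{proof}
For $a\in A$, formula \eqref{eq:bracket} shows that $\partial_x(a\xi)-\partial_{ax}\xi$ lies in the span of the finitely many vectors of $V$ occurring in $\xi$. For $z\in\lnat$, the Jacobi identity gives $\partial_x(z\xi)=z\partial_x\xi+\partial_{[x,z]}\xi$. This proves the claim for $\cS^0(V)$. The rest follows because $\cS(V)/\cS^0(V)$ is the torsion submodule of $(E\otimes V)/\cS^0(V)$.
\end{proof}

For $1\leq i\leq m$, let $\cS_i\subset E^{\otimes m}\otimes V$ be the tensor product of $\cS(V)$, formed from the $i$-th copy of $E$ and from $V$, with the other copies of $E$. For $x,x'\in L_1$ we define
\[
\beta_{x,x'}\colon E\otimes E\to A,\qquad \beta_{x,x'}(y\otimes y')=([x,y]_0,[x',y']_0).
\]
The next lemma is the only place where $k\neq0$ is used.

\begin{lemma}\label{lem:commutator}
If $\zeta\in\cS_1\cap\cS_2\subset E\otimes E\otimes V$, then $(\beta_{x,x'}\otimes\id)\zeta=0$ for all $x,x'\in L_1$.
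\end{lemma}

\begin{proof}
Replacing $\zeta$ by $p_1^{(1)}p_2^{(2)}\zeta$ multiplies $(\beta_{x,x'}\otimes\id)\zeta$ by $p_1p_2$, and $A\otimes V$ is torsion-free over $A\otimes\F$. So we may assume that $\zeta$ satisfies both conditions with $\cS^0$ in place of $\cS$.

For $a\in A$, let $D_1(a)$ be $\partial_{ax}$ applied to the first factor and $V$, and let $D_2(a)$ be $\partial_{ax'}$ applied to the second factor and $V$. Extend this notation $\F$-linearly to $a\in A\otimes\F$. The maps $a\mapsto D_i(a)\zeta$ have finite rank over $\F$, so both vanish on a subspace $B\subset A\otimes\F$ of finite codimension.

Write $\zeta=\sum_\nu y_\nu\otimes y_\nu'\otimes v_\nu$, and put $J_\nu=[x,y_\nu]_0$ and $J'_\nu=[x',y'_\nu]_0$. For $a,a'\in B$ we get
\begin{align*}
0&=D_2(a')D_1(a)\zeta-D_1(a)D_2(a')\zeta=\sum_\nu[a'J'_\nu,aJ_\nu]v_\nu\\
&=\sum_\nu\big(aa'[J'_\nu,J_\nu]_0\big)v_\nu+k\sum_\nu\Res_{t=0}\big(aa'(\dot J'_\nu,J_\nu)+a\dot a'(J'_\nu,J_\nu)\big)dt\cdot v_\nu .
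\end{align*}
Subtract the same equation with $a$ and $a'$ interchanged. Let $\phi\colon V\to\F$ be $\F$-linear, and put $b=(\beta_{x,x'}\otimes\phi)\zeta\in A\otimes\F$. Since $k\neq0$, the bilinear form
\[
\langle a,a'\rangle=\Res_{t=0}\,b\,(a\dot a'-a'\dot a)\,dt
\]
vanishes on $B\times B$. Hence it has finite rank on $A\otimes\F$.

Suppose that $b=\sum_{n\geq n_0}b_ns^n$ with $b_{n_0}\neq0$. Then
\[
\langle s^i,s^{-n_0-j}\rangle=-r(n_0+i+j)\,b_{n_0+j-i}.
\]
For $i,j>|n_0|$ this is an infinite triangular matrix with non-zero diagonal, which is impossible. So $b=0$ for every $\phi$.
\end{proof}

\begin{lemma}\label{lem:tensors}
Let $Y\subset E$ be finite-dimensional. There is $m\geq2$ such that no non-zero tensor in $Y^{\otimes m}$ is killed by all $\beta_{x,x'}$ applied in all pairs of distinct factors.
\end{lemma}

\begin{proof}
Let $0\neq y\in E$ and $K=\Frac R$. Then $y$ is nilpotent in $\g\otimes K$, so the Jacobson--Morozov theorem gives $y\in(\ad y)^2(\g\otimes K)$. Taking graded components, we get $(\ad y)^2(\g_1\otimes K)\neq0$. We have $([x,y]_0,[x',y]_0)=-((\ad y)^2x,x')$, the form pairs $\g_{-1}$ perfectly with $\g_1$, and $L_1$ spans $\g_1\otimes K$. Hence $\beta_{x,x'}(y\otimes y)\neq0$ for some $x,x'\in L_1$.

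Thus the quadratic forms $y\mapsto\phi(\beta_{x,x'}(y\otimes y))$ on $Y$, with $\phi\in A^*$, have no common zero except the origin. By the Nullstellensatz, the ideal they generate contains $S^j(Y^*)$ for some $j\geq2$. Dually, a symmetric tensor in $Y^{\otimes j}$ which is killed by all $\beta_{x,x'}$ is zero.

Take $m=j\dim Y$, where we may assume $Y\neq0$. The tensors in question form a representation of the symmetric group $S_m$. By Schur--Weyl duality, each of its irreducible constituents has at most $\dim Y$ rows. It therefore has a row of length at least $j$, and contains a non-zero vector fixed by $S_j$. Contracting the last $m-j$ factors of this vector with a suitable functional gives a non-zero symmetric tensor in $Y^{\otimes j}$ killed by all $\beta_{x,x'}$. So there are no constituents.
\end{proof}

\subsection{An extremal argument}

Fix $Y\subset E$ of finite dimension $n\geq1$. We consider all triples $(\F,V,W)$, where $V$ is a module over $\F$ and $W\subset V$ is a non-zero finite-dimensional subspace \emph{over} $\C$. For such a triple put $W_0=W$ and
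\[
W_m=(Y^{\otimes m}\otimes W)\cap\cS_1\cap\dots\cap\cS_m,\qquad d_m=\dim_\C W_m .
\]
Let $\rho\leq n$ be the supremum of $d_1/d_0$ over all triples.

\begin{lemma}\label{lem:extremal}
Every triple satisfies
\begin{equation}\label{eq:slope}
d_{m+1}\geq\rho\,d_m-n^m(\rho\,d_0-d_1)
\end{equation}
for all $m\geq0$. If $\rho>0$, then for each $m$ there is a triple with $W_m\neq0$.
\end{lemma}

\begin{proof}
For $m=0$ the inequality is an equality, so let $m\geq1$. The tensor product $T=E^{\otimes m}\otimes V$ is an $\lnat$-module of level $k$, and the action is linear over the domain $C=A^{\otimes m}\otimes\F$. By Lemma \ref{lem:stable}, each $\cS_i$ is stable under $\lnat$ and $C$, and $T/\cS_i$ is torsion-free over $C$. Hence $T/\bigcap_i\cS_i$ is torsion-free, and it embeds into
\[
\overline V=\big(T/\textstyle\bigcap_i\cS_i\big)\otimes_C\Frac C,
\]
which is a module over $\Frac C$. The image $\overline W$ of $Y^{\otimes m}\otimes W$ in $\overline V$ has dimension $n^md_0-d_m$ over $\C$.

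Add one more copy of $E$, and consider the projection $E\otimes T\to E\otimes\overline V$. Let $\xi\in\cS(V)$ be formed from the new copy and $V$, and let $\eta\in E^{\otimes m}$. We claim that the image of $\xi\otimes\eta$ lies in $\cS(\overline V)$. Choose $0\neq p\in A\otimes\F$ with $p\xi\in\cS^0(V)$. Choose a finite-dimensional $\F$-subspace $V^0\subset V$ containing all $\partial_x(p\xi)$ and the vectors of $V$ occurring in $p\xi$. Since $[x,y]$ acts on $T$ by the Leibniz rule, all the vectors $\partial_x(p\xi\otimes\eta)$ lie in $E^{\otimes m}\otimes V^0$. This is a finitely generated $C$-module, and the claim follows.

So the projection restricts to a $\C$-linear map
\[
W_1\otimes Y^{\otimes m}\longrightarrow(Y\otimes\overline W)\cap\cS(\overline V).
\]
Its source has dimension $n^md_1$ and its kernel is $W_{m+1}$. By the definition of $\rho$, its target has dimension at most $\rho\dim_\C\overline W$. Thus $n^md_1-d_{m+1}\leq\rho(n^md_0-d_m)$, which is \eqref{eq:slope}.

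Put $\varepsilon=\rho-d_1/d_0$. From \eqref{eq:slope} and $\rho\leq n$ we get $d_m/d_0\geq\rho^m-mn^{m-1}\varepsilon$ by induction. If $\rho>0$ and $m$ is given, the right hand side is positive for any triple with sufficiently small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Suppose that $0\neq\xi\in E\otimes V$ is killed by all $\partial_x$. Choose finite-dimensional $Y$ and $W$ with $\xi\in Y\otimes W$. The triple $(\C,V,W)$ shows that $\rho>0$. Take $m$ from Lemma \ref{lem:tensors}. By Lemma \ref{lem:extremal} there is a triple with a non-zero element $\zeta\in W_m$. Contract all but two copies of $E$ with arbitrary functionals and apply Lemma \ref{lem:commutator}. This shows that $\zeta$ is killed by all $\beta_{x,x'}$ in all pairs of factors. Applying a suitable $\C$-linear functional to the last factor of $\zeta$ contradicts Lemma \ref{lem:tensors}. Now 1) follows from Theorem \ref{thm:layer}.

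For 2), note that $\M_{\mf p}(V')\cap V=V'$. Let $N\subset\M_{\mf p}(V)$ be a submodule and $V'=N\cap V$. Then $N/\M_{\mf p}(V')$ is a submodule of $\M_{\mf p}(V/V')$ which meets $V/V'$ trivially. By 1), applied to $V/V'$, it is zero.

Finally, 1) and Frobenius reciprocity give $\Hom_{\hg}(\M_{\mf p}(V_1),\M_{\mf p}(V_2))=\Hom_{\lnat}(V_1,V_2)$.
\end{proof}

Theorem \ref{thm:nonzero} remains true if the derivation $t\,d/dt$ is adjoined to $\hg$ and $\lnat$. Indeed, the induced module restricts to $\M_{\mf p}(V)$, and a submodule $\M_{\mf p}(V')$ is stable under the derivation exactly when $V'$ is. The same applies to homomorphisms.

Let $r=1$ and $R=\C(\!(t)\!)$. By \cite[Theorem 3.15]{FKS}, the free field module $\Pol\Omega_{\mathcal K}(\bar{\mf u}^*)\otimes V$ constructed there is isomorphic to $\M_{\mf p}(V)$ for every continuous $\pn$-module $V$ of level $k$. We obtain \cite[Corollary 3.16]{FKS} without its weight and tensor hypotheses.

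\begin{corollary}
For every continuous irreducible $\lnat$-module $V$ of non-zero level, the $\hg$-module $\Pol\Omega_{\mathcal K}(\bar{\mf u}^*)\otimes V$ is irreducible.
\end{corollary}

\section{Induction from smooth modules of the parabolic subalgebra}
\label{sec4}

From now on $r=1$, the level is arbitrary, and $\un$ may act non-trivially. For a parabolic subalgebra $\mf q\supset\mf p$, including $\mf q=\g$, put $\qn=\mf q\otimes R\oplus\C c$.

\begin{definition}
A $\qn$-module is \emph{smooth} if each of its vectors is killed by $\mf q\otimes R_n$ for some $n$.
\end{definition}

These are the modules which are continuous in the discrete topology. A smooth irreducible module has at most countable dimension, so its endomorphisms are scalars by Dixmier's lemma. In particular, it has a level.

\begin{theorem}\label{thm:smooth}
Let $V$ be a smooth irreducible $\pn$-module. Then $\M_{\mf p}(V)$ is reducible if and only if $V$ embeds, as a $\pn$-module, into a smooth $\qn$-module for some parabolic subalgebra $\mf q\supsetneq\mf p$.
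\end{theorem}

\begin{proof}
Let $V$ be contained in a smooth $\qn$-module $Z$. The induced map $\M_{\mf p}(V)\to U(\hg)\otimes_{U(\qn)}Z$ is non-zero. It kills the non-zero vector $(f\otimes t^n)v$ for $0\neq f\in\mf q\cap\bar{\mf u}$, $0\neq v\in V$ and large $n$. So $\M_{\mf p}(V)$ is reducible.

Conversely, let $N$ be a non-zero proper submodule of $\M_{\mf p}(V)$, so that $N\cap V=0$. In Lemma \ref{lem:iota} we attach to $N$ a sequence of maps $\iota_d$, $d\geq0$, of which $\iota_0$ is injective. By Lemma \ref{lem:hankel} they are not all injective. Lemma \ref{lem:descent}, applied to the first one which is not, gives the required embedding.
\end{proof}

We keep $V$ and $N$ fixed. For $d\geq0$ put
\[
C_d=R^{\otimes d},\qquad C_d^+=R_0^{\otimes d},\qquad \F_d=\Frac C_d .
\]
Write $t_i=t^{(i)}$, $\tau=t_1\cdots t_d$ and $\Delta=\prod_{i<j}(t_j-t_i)$. Every element of $C_d$ is carried into $C_d^+$ by a power of $\tau$. Consider the multiplication map
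\[
\mu\colon X_d=U(\hg)\otimes(\g\otimes R)^{\otimes d}\otimes V\to\M_{\mf p}(V),\qquad u\otimes y_1\otimes\dots\otimes y_d\otimes v\mapsto uy_1\cdots y_dv .
\]
We omit $u$ when $u=1$. On $\g\otimes R_1$ the bracket has no central term, and as a map on $(\g\otimes R_1)^{\otimes2}$ it kills the multiples of $t_1-t_2$. Therefore
\begin{equation}\label{eq:permute}
\mu(\pi\xi)=\mu(\xi)\qquad\text{for }\pi\in S_d\text{ and }\xi\in\Delta\cdot(\g\otimes R_1)^{\otimes d}\otimes V .
\end{equation}
Define
\[
\cN_d=\{\xi\in X_d;\ \mu(qC_d^+\xi)\subset N\text{ for some }0\neq q\in C_d\}.
\]
We may multiply $q$ by any non-zero element of $C_d^+$. It follows that $\cN_d$ is a submodule for $C_d$ and for left multiplication by $U(\hg)$, and that $X_d/\cN_d$ is torsion-free over $C_d$. So it embeds into the $\F_d$-linear $\hg$-module $Z_d=(X_d/\cN_d)\otimes_{C_d}\F_d$.

We also need the space $P_d=(\g/\mf p)^{\otimes d}\otimes V\otimes\F_d$. It is a $\pn$-module, on which $x\otimes a$ acts as the sum of $\sum_ia^{(i)}x^{(i)}$ and its action on $V$.

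\begin{lemma}\label{lem:iota}
The map $\xi\mapsto1\otimes\xi$ induces an $\F_d$-linear homomorphism $\iota_d\colon P_d\to Z_d$ of $\pn$-modules. The map $\iota_0$ is injective.
\end{lemma}

\begin{proof}
Let $\xi\in(\g\otimes R)^{\otimes d}\otimes V$ be a pure tensor with a factor in $\mf p\otimes R$. Take $q=\tau^n\Delta$ with $n$ large. By \eqref{eq:permute} we can move this factor next to $V$, and smoothness gives $\mu(qC_d^+\xi)=0$. Hence $\iota_d$ is well defined.

Let $z\in\pn$ act on $(\g\otimes R)^{\otimes d}\otimes V$ by the Leibniz rule, using $[\cdot\,,\cdot]_0$. For large $n$ and all $b\in C_d^+$ no central terms appear when $z$ is commuted to the right, so $z\mu(\tau^nb\xi)=\mu(\tau^nb\,z\xi)$. Thus $z\otimes\xi-1\otimes z\xi\in\cN_d$, and $\iota_d$ is a homomorphism. Finally, $\iota_0$ is the natural map $V\to\M_{\mf p}(V)/N$.
\end{proof}

\begin{lemma}\label{lem:hankel}
For some $d\geq1$ the map $\iota_d$ is not injective.
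\end{lemma}

\begin{proof}
Take $0\neq w\in N$. By the Poincar\'e--Birkhoff--Witt theorem, $w=\sum_{j\leq d}\mu(\xi_j)$ with symmetric tensors $\xi_j\in(\bar{\mf u}\otimes R)^{\otimes j}\otimes W$, where $\dim W<\infty$ and $\xi_d\neq0$. We have $d\geq1$ because $N\cap V=0$. Let $h\in\mf h$ be the element acting on $\g_i$ by $i$. Choose $n\geq1$ such that $h\otimes R_n$ kills $W$ and $\tau^n\xi_d\in(\bar{\mf u}\otimes R_1)^{\otimes d}\otimes W$. The elements $h\otimes a$ with $a\in R_n$ commute, and
\[
(h\otimes a)\mu(\eta)=\mu\Big(\sum_{l=1}^ja^{(l)}h^{(l)}\eta\Big)\qquad\text{for }\eta\in(\bar{\mf u}\otimes R)^{\otimes j}\otimes W .
\]

For $a_1,\dots,a_d\in R_0$ put $\theta=\det(h\otimes a_it^{n+m-1})_{1\leq i,m\leq d}\in U(\hg)$. On tensors with $j$ factors it acts through the determinant of the matrix $\big(\sum_{l=1}^ja_i^{(l)}h^{(l)}t_l^{n+m-1}\big)_{i,m}$. This matrix is a product of a $d\times j$ matrix and a $j\times d$ matrix with commuting entries. So its determinant is zero for $j<d$, and we obtain
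\[
\theta w=\mu\big(\tau^n\Delta\det(a_i^{(l)})\,\xi\big),\qquad \xi=h^{(1)}\cdots h^{(d)}\xi_d\neq0 .
\]
Since $\xi$ is symmetric and $\Delta$ is alternating, \eqref{eq:permute} gives
\[
\theta w=d!\,\mu\big(\tau^n\Delta\,(a_1\otimes\dots\otimes a_d)\,\xi\big).
\]
Hence $\mu(\tau^n\Delta C_d^+\xi)\subset N$, and $\xi$ defines a non-zero element of $\ker\iota_d$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $\iota_{d-1}$ is injective and $\iota_d$ is not, then $V$ embeds into a smooth $\qn$-module for some $\mf q\supsetneq\mf p$.
\end{lemma}

\begin{proof}
Let $\xi\in\ker\iota_d$ and $x\in\mf p$. For all large $n$ we have $\sum_it_i^nx^{(i)}\xi=(x\otimes t^n)\xi\in\ker\iota_d$. Inverting a Vandermonde matrix over $\F_d$, we get $x^{(i)}\xi\in\ker\iota_d$ for each $i$. It follows that $\ker\iota_d$ is also stable under $\pn$ acting on $V$ alone. By the Jacobson density theorem it contains a non-zero element $\eta\otimes v$ with $\eta\in(\g/\mf p)^{\otimes d}\otimes\F_d$ and $v\in V$. The weight spaces of $\mf h^{\oplus d}$ in $(\g/\mf p)^{\otimes d}$ are one-dimensional. So we may take $\eta=f\otimes f'$, where $f\in\bar{\mf u}$ is a root vector and $f'$ is a tensor product of $d-1$ root vectors in $\bar{\mf u}$. Thus, for some $0\neq q\in C_d$,
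\begin{equation}\label{eq:relation}
\mu(qC_d^+\,f\otimes f'\otimes v)\subset N .
\end{equation}

Put $\F=\F_{d-1}$, and regard $q\in R\otimes C_{d-1}$ as an element of $R\otimes\F\subset\F(\!(t)\!)$. Extend the actions of $\hg$ on $Z_{d-1}$ and of $\pn$ on $V\otimes\F$ by $\F$-linearity. By assumption, the map
\[
\kappa\colon V\otimes\F\to Z_{d-1},\qquad \kappa(v')=\iota_{d-1}(f'\otimes v'),
\]
is injective. Relation \eqref{eq:relation} implies that $f\otimes q(R_0\otimes\F)$ kills $\kappa(v)$.

Now multiply $q$ by $t^n\prod_{i=1}^{d-1}(t-t_i)$, where $t_i\in\F$ and $n$ is large. Then $q$ lies in $R_1\otimes\F$ and is killed by each of the $\F$-algebra homomorphisms $R\otimes\F\to\F$, $a\mapsto a^{(i)}$. Hence $\kappa$ commutes with $\mf p\otimes q(R\otimes\F)$. Moreover, for $n$ large enough, $(\mf p+\C f)\otimes q(R_0\otimes\F)$ kills $\kappa(v)$.

Let $\mf q\supsetneq\mf p$ be the parabolic subalgebra generated by $\mf p$ and $f$. It is spanned by brackets of at most $\ell$ elements of $\mf p+\C f$, for some $\ell\geq1$. Therefore $\mf q\otimes q^\ell(R_0\otimes\F)$ kills $\kappa(v)$. Put $I=q^\ell(R\otimes\F)$. This is a $t$-adically dense subspace of $\F(\!(t)\!)$, closed under multiplication. Let $Z\subset Z_{d-1}$ consist of the vectors killed by $\mf q\otimes(I\cap t^m\F[[t]])$ for some $m$. It is a module over $\mf q\otimes I\oplus\F c$, and it contains $\kappa(v)$.

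For $x\in\mf q$ and $a\in R$, let $x\otimes a$ act on a vector of $Z$ as $x\otimes a'$ does, where $a'\in I$ is sufficiently close to $a$. The bracket \eqref{eq:bracket} is $t$-adically continuous, so this new action makes $Z$ a smooth $\qn$-module. Since $V\otimes\F$ is smooth, every element of $\mf p\otimes R$ acts on a given vector of it as any sufficiently close element of $\mf p\otimes I$ does. As $v$ generates $V$, we conclude that $\kappa(V)\subset Z$ and that $\kappa$ intertwines the action of $\pn$ on $V$ with the new action on $Z$.
\end{proof}

The criterion can often be checked from the ideal $\mf a(V)=\{x\in\mf p;\ (x\otimes R)V=0\}$ of $\mf p$.

\begin{corollary}\label{cor:annihilator}
Let $V$ be a smooth irreducible $\pn$-module of level $k$.
\begin{enumerate}
\item[1)] If $k\neq0$ and the normalizer of $\mf a(V)$ in $\g$ is $\mf p$, then $\M_{\mf p}(V)$ is irreducible.
\item[2)] If $k=0$ and $\un V=0$, then $\M_{\mf p}(V)$ is irreducible if and only if $h_\alpha\notin\mf a(V)$ for all $\alpha\in\Pi\setminus\Sigma$.
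\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\M_{\mf p}(V)$ is reducible, and embed $V$ into a smooth $\qn$-module with $\mf q\supsetneq\mf p$. Put $\mf a'=\{x\in\mf q;\ (x\otimes R)V=0\}$. Let $x\in\mf a'$, $y\in\mf q$, $v\in V$, and let $a\in R$ have constant term $a_0$. For all large $n$,
\[
0=[y\otimes t^n,x\otimes t^{-n}a]v=([y,x]\otimes a)v+nk(y,x)a_0v .
\]
So $\mf a'$ is an ideal of $\mf q$, and $k(\mf q,\mf a')=0$. If $k\neq0$, then $\mf a'\subset\mf q^\perp\subset\mf p$. Hence $\mf a(V)=\mf a'$ is normalized by $\mf q$, which proves 1). If $\un V=0$, choose $\alpha\in\Pi\setminus\Sigma$ with $f_\alpha\in\mf q$. Then $h_\alpha=[e_\alpha,f_\alpha]\in\mf a'\cap\mf p=\mf a(V)$.

Conversely, in the situation of 2), let $h_\alpha\in\mf a(V)$ with $\alpha\in\Pi\setminus\Sigma$. The space $[\g_1,f_\alpha]$ is spanned by $h_\alpha$ and by root vectors $e_\gamma\in\mf l$ such that $\gamma+\alpha$ is a root. The simple ideal of $\mf l$ containing such an $e_\gamma$ has a simple root adjacent to $\alpha$. So it does not commute with $h_\alpha$, and it lies in $\mf a(V)$. Hence $(f_\alpha\otimes1)v$ is singular for all $v\in V$, and $\M_{\mf p}(V)$ is reducible.
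\end{proof}

\section{Modules induced from the loop Borel subalgebra}
\label{sec5}

We now take $\mf p=\mf b$, so that $\bn=\mf b\otimes R\oplus\C c$. We write $x_n=x\otimes t^n$.

\subsection{A family indexed by subsets of the Dynkin diagram}

For $\Gamma\subset\Pi$ and $\ell\geq0$ put
\[
\mf a_\Gamma=[\mf n,\mf n]\oplus\bigoplus_{\alpha\in\Pi\setminus\Gamma}\C e_\alpha,\qquad
\mf z=\bigcap_{\alpha\in\Gamma}\ker\alpha,\qquad
\mf m_\ell=\mf a_\Gamma\otimes R+\mf n\otimes R_{-\ell}+\mf h\otimes R_0+\C c .
\]
Let $z_i$ be an orthonormal basis of $\mf z\subset\mf h$. Let $\varpi_\alpha$, $\alpha\in\Gamma$, be the basis of $\mf z^\perp\subset\mf h$ dual to $\Gamma$. We call $\alpha\in\Gamma$ \emph{isolated} if it is adjacent to no other element of $\Gamma$. For $\alpha\in\Pi$, one checks on root vectors that $f_\alpha$ normalizes $\mf a_\Gamma$ if and only if $\alpha$ is an isolated element of $\Gamma$.

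The first part of the next lemma is an elimination argument of a familiar kind; compare \cite{MZ}, and \cite{ALZ} for Whittaker modules in type $A_1^{(1)}$.

\begin{lemma}\label{lem:induced}
Let $T\neq0$ be an $\mf m_\ell$-module of level $k$ which is killed by
\[
\mf k=\mf a_\Gamma\otimes R+(\mf n+\mf z)\otimes R_1+\mf h\otimes R_{\ell+1},
\]
and on which $e_{\alpha,0}$ is injective for all $\alpha\in\Gamma$. Assume that $k\neq0$ or $\Gamma=\Pi$, and put $V=\Ind_{\mf m_\ell}^{\bn}T$.
\begin{enumerate}
\item[1)] Every non-zero submodule of $V$ meets $T$ non-trivially.
\item[2)] If $\Gamma$ has an isolated element, then $\M_{\mf b}(V)$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\mf a_\Gamma\otimes R$ kills $V$, so the $e_{\alpha,n}$ commute on $V$. We have
\[
V=\C[\varpi_{\alpha,-n};\,n\geq1]\otimes V',\qquad V'=\C[e_{\alpha,-n};\,n>\ell]\otimes\C[z_{i,-n};\,n\geq1]\otimes T,
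\]
where $\alpha$ runs over $\Gamma$. On $V'$ the operator $e_{\alpha,0}$ is injective, and $e_{\alpha,n}=0$ for $n\geq1$.

Let $w\in V$ have degree $D\geq1$ in the variables $\varpi_{\alpha,-n}$, with top part $w_D$. Among the variables occurring in $w_D$ choose $\varpi_{\alpha,-n}$ with maximal $n$. Then $e_{\alpha,n}w$ has degree $D-1$, with top part $-(1\otimes e_{\alpha,0})\,\partial w_D/\partial\varpi_{\alpha,-n}\neq0$. So every non-zero submodule meets $V'$. If $w\in V'$ involves $e_{\alpha,-n}$, with $n>\ell$ maximal, then $\varpi_{\alpha,n}w=e_{\alpha,0}\,\partial w/\partial e_{\alpha,-n}\neq0$. This removes the variables $e_{\alpha,-n}$. Finally, $z_{i,n}$ acts on $V'$ as $kn\,\partial/\partial z_{i,-n}$ for $n\geq1$, which removes the remaining variables. This proves 1).

Let $\alpha\in\Gamma$ be isolated, and put $\mf f=f_\alpha\otimes R_{2\ell+1}$. Since $f_\alpha$ normalizes $\mf a_\Gamma$ and is orthogonal to it, we have $[\mf f,\mf m_\ell+\mf f]\subset\mf k+\mf f$. So $\mf m_\ell+\mf f$ is a subalgebra, and it acts on $T$ with $\mf fT=0$. Then $\Ind_{\mf m_\ell+\mf f}^{\hg}T$ is a non-zero proper quotient of $\M_{\mf b}(V)=\Ind_{\mf m_\ell}^{\hg}T$.
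\end{proof}

Take $\ell=0$ and $T=\C[y_\alpha;\,\alpha\in\Gamma]$. Let $\mf k$ and $\mf z$ act by zero, $c$ by $k$, $\varpi_{\alpha,0}$ by multiplication by $y_\alpha$, and $e_{\alpha,0}$ by the substitution $y_\alpha\mapsto y_\alpha-1$. We denote the resulting $\bn$-module by $V_{\Gamma,k}$.

\begin{theorem}\label{thm:family}
For $k\neq0$, the $\bn$-module $V_{\Gamma,k}$ is smooth and irreducible. The module $\M_{\mf b}(V_{\Gamma,k})$ is irreducible if and only if $\Gamma$ has no isolated element.
\end{theorem}

\begin{proof}
The module $T$ is irreducible and is killed by $\mf b\otimes R_1$. So $V_{\Gamma,k}$ is smooth, and it is irreducible by Lemma \ref{lem:induced}. We have $\mf a(V_{\Gamma,k})=\mf a_\Gamma$, because $x_{-1}T\neq0$ for $x\in\mf b\setminus\mf a_\Gamma$. If $\Gamma$ has no isolated element, the normalizer of $\mf a_\Gamma$ is $\mf b$, and Corollary \ref{cor:annihilator} applies. Otherwise Lemma \ref{lem:induced} applies.
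\end{proof}

Taking $\Gamma$ to be a single root shows, for every $\g$ and every $k\neq0$, that the condition $\un V=0$ cannot be dropped from Theorem \ref{thm:nonzero}. Taking $\Gamma=\Pi$ in rank at least two gives irreducible generalized imaginary Verma modules with $\un V\neq0$.

\subsection{The case of $\widehat{\mf{sl}}(2,\C)$}

Let $\g=\mf{sl}(2,\C)$, with standard basis $e,h,f$. Here the answer for smooth modules is completely explicit.

\begin{theorem}
Let $V$ be a smooth irreducible $\bn$-module of any level. Then $\M_{\mf b}(V)$ is irreducible if and only if $(e\otimes R)V=0$ and $V$ is not the trivial module.
\end{theorem}

\begin{proof}
If $(e\otimes R)V=0$, apply Theorem \ref{thm:nonzero} or Corollary \ref{cor:annihilator}. Assume that $(e\otimes R)V\neq0$, and choose $0\neq v\in V$ killed by $\mf b\otimes R_n$, with $n\geq0$. The vectors killed by a power of $e_j$ form a submodule. So each $e_j$ is either injective or locally nilpotent on $V$, and the latter holds for $j\geq n$.

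We claim that some $e_j$ is injective. Suppose not. Since $e\otimes R$ is an ideal acting non-trivially, it does not kill $v$. By irreducibility, $v=uv$, where $u$ is a linear combination of monomials in the $e_j$ and $h_j$, each containing at least one factor $e_j$. Moving the factors $e_j$ to the right, we write $u^m$ as a combination of terms $u'e_{j_1}\cdots e_{j_l}$ with $l\geq m$ and $\sum_ij_i\geq-Cm\geq-Cl$. Here $C\geq0$ depends only on $u$. If such a term does not kill $v$, then all $j_i<n$, and hence at least $l/2$ of the $j_i$ lie in the interval $[-2C-n,n]$. The finitely many $e_j$ with $j$ in this interval commute and are locally nilpotent. So $v=u^mv=0$ for large $m$, a contradiction.

Let $j$ be maximal such that $e_j$ is injective. The formulas $e_i\mapsto e_{i+j}$, $f_i\mapsto f_{i-j}$, $h_i\mapsto h_i+j\delta_{i,0}c$ define an automorphism of $\hg$ preserving $\bn$. Twisting by it, we may assume that $j=0$. Choose $\ell\geq0$ such that $\mf b\otimes R_{\ell+1}$ kills a non-zero vector. The space of such vectors is stable under the commuting locally nilpotent operators $e_1,\dots,e_\ell$. Hence the space $T$ of vectors killed by $e\otimes R_1+h\otimes R_{\ell+1}$ is non-zero. It is an $\mf m_\ell$-module satisfying the hypotheses of Lemma \ref{lem:induced} with $\Gamma=\Pi$. By the first part of that lemma, the surjection $\Ind_{\mf m_\ell}^{\bn}T\to V$ is an isomorphism. By the second part, $\M_{\mf b}(V)$ is reducible.
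\end{proof}

\end{document}
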